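\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\cM{{\mathcal M}}
\def\cY{{\mathcal Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\def\qed{\hfill$\Box$\vspace{.1in}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The least number of real preimages\\ under Wronski maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The degree of the real Wronski map is a lower bound for the number of
real spaces of polynomials with a given Wronskian. We estimate the true
minimum of this number from both sides, uniformly in the two parameters
of the Grassmannian. Unless both parameters are even, the minimum is
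$d^{1/2+o(1)}$, where $d$ is the complex degree, and we give an explicit
correction term. We also find the growth of the minimum for each
prescribed number of real roots of the Wronskian, and its exact value
for three real roots.
\end{abstract}

\section{Introduction}

Let $m\geq p\geq2$, $n=mp$ and $M=m+p-1$. The Wronskian of a
$p$-dimensional space of polynomials of degree at most $M$ is a non-zero
polynomial of degree at most $n$, defined up to a factor. This gives the
{\em Wronski map} $\phi$ from a Grassmannian to projective $n$-space.
Over $\C$ it is finite, of degree $d=d(m,p)$, where
\begin{equation}\label{hook}
d(a,b)=(ab)!\Big/\prod_{i=1}^a\prod_{j=1}^b(i+j-1)
\end{equation}
counts standard Young tableaux of rectangular shape.

How few of these $d$ preimages can be real? Let $N(m,p)$ be the least
number of real preimages of a real regular value. For $0\leq r\leq n$,
$r\equiv n\pmod2$, let $N_r=N_r(m,p)$ be the same minimum taken over
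regular values with $n$ distinct roots, exactly $r$ of them real. The
count is locally constant on regular values, so $N=\min_rN_r$.
Eremenko and Gabrielov \cite{EG1}, using an enumeration by White
\cite{White}, proved the following.
\vspace{.1in}

\noindent{\bf Theorem A} {\em The real Wronski map has degree
$\pm I(m,p)$, and hence $N(m,p)\geq I(m,p)$. Here $I(m,p)=0$ for even
$m+p$. For odd $m+p$ it is the number of shifted standard tableaux with
$p$ rows of lengths $M/2,M/2-1,\ldots,M/2-p+1$.}
\vspace{.1in}

This bound is attained for $p=2$ \cite{EG2}, and when $m$ and $p$ are
both even \cite{EG3}. Mukhin and Tarasov \cite{MT} proved
that $N_r\geq|\chi(\sigma)|$, where $\chi$ is the character of the
symmetric group $S_n$ with diagram $\lambda=(m^p)$, and $\sigma$ is an
involution with $r$ fixed points. Levinson and Purbhoo \cite{LP}
identified $\chi(\sigma)$ with a degree and showed that this bound is
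sharp in several cases; see \cite{BL} for other ground fields.
Both bounds are signed counts and suffer from cancellation. For example,
both vanish if $m=p$ and $\sigma$ is an odd permutation. Hein, Sottile and
Zelenko \cite{HSZ} deduced $N(3,3)=2$ from a congruence modulo $4$, and
pointed out the absence of a general lower bound for odd $m$ and $p$.

For $p\geq3$, let $q$ be the largest integer such that $q\leq\sqrt p$
and $q\equiv p\pmod 2$. Put
$$
t_p=\frac{q+1}{2\log(1+2/q)},\qquad
\gamma_p=\frac{q^2-1}4+t_p\log\frac p{q^2}.
$$
Then $t_p\asymp p$ and $\gamma_p=p/4+O(1)$. Our main result is

\begin{theorem}\label{main}
For all $m\geq p\geq3$, not both even,
\begin{equation}\label{law}
\log N(m,p)=\tfrac12\log d(m,p)-\gamma_p\log m+O\big(p\log(p\log m)\big),
\end{equation}
with an absolute implied constant. If $m$ and $p$ are both even, the
same formula holds with $\min_{r\neq2}N_r$ in place of $N$.
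\end{theorem}

In particular, for $m,p$ not both even, $N=d^{1/2+o(1)}$ as
$m\to\infty$, uniformly in $p$.
Let us compare this with Theorem A when $m+p$ is odd. For $m=p+1$ the
shifted hook formula gives $I=2^{-n/2+O(p)}\sqrt d$, so the degree misses
the minimum by a factor exponential in $n$. For fixed $p$ it gives
$I\asymp m^{-(p^2-1)/4}\sqrt d$, while $N$ equals $m^{-\gamma_p}\sqrt d$
up to powers of $\log m$. The two exponents begin as follows:
$$
\begin{array}{lccccccc}
p&3&4&5&6&7&8&9\\[2pt]
(p^2-1)/4&2&3.75&6&8.75&12&15.75&20\\
\gamma_p&1&0.75&1.46\ldots&1.62\ldots&1.77\ldots&2.25&2
\end{array}
$$

The next theorem interpolates between Theorem \ref{main} and the
equality $N_n=d$ of Mukhin, Tarasov and Varchenko \cite{MTV}.

\begin{theorem}\label{chambers}
Let $m\geq p\geq3$ and $L=1+\log(m/p)$. Unless $m$ and $p$ are even and
$r=2$, we have, with an absolute constant $C$,
$$
e^{-Cp^2L}\,p^{(n+r)/2}\leq N_r(m,p)\leq p^{(n+r)/2}.
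$$
Hence $N_r=d^{(n+r)/(2n)+o(1)}$ as $m\to\infty$, uniformly in $p$ and $r$.
\end{theorem}

Call a pair of integers $(k,l)$ {\em admissible for $m$} if
$0\leq k\leq p$, $0\leq l\leq m$, and $p-k$, $m-l$ are even. For such a
pair put
$$
A_m(k,l)=\binom{(mp-kl)/2}{(m+l)(p-k)/4}\,
d\Big(\frac{m+l}2,\frac{p-k}2\Big)\,d\Big(\frac{m-l}2,\frac{p+k}2\Big).
$$

\begin{theorem}\label{exact}
For $r\geq1$,
\begin{equation}\label{sum}
N_r(m,p)\geq\sum_{kl=r}A_m(k,l)\,d(l,k),
\end{equation}
where the sum is over admissible pairs. Equality holds for $r\leq3$,
and for $r=4$ if $m$ and $p$ are even.
\end{theorem}

For instance, $N_3(5,3)=20$, $N_4(4,4)=40$ and $N_3(5,5)=4620$. In the
last case the degree, the character and the congruence modulo $4$ all
give the bound $0$. No novelty is claimed for $r\leq2$; compare
\cite{EG3} and \cite[Section 5]{LP}.

We write $f^\mu$ and $f^{\nu/\mu}$ for numbers of standard tableaux, and
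put $\mu^\vee_i=m-\mu_{p+1-i}$. A space has {\em type $\mu$} at a point if
the orders of vanishing of its elements there are $\mu_i+p-i$. (The order
of $f$ at $\infty$ is $M-\deg f$.) Its Wronskian then vanishes to order
$|\mu|$. We will use the following result of \cite{MTV}.
\vspace{.1in}

\noindent{\bf Theorem B} {\em Prescribe types of total size $n$ at
distinct points of $\R\cup\{\infty\}$. All spaces with these types are
real, and the number of distinct ones is the corresponding Schubert
intersection number.}
\vspace{.1in}

Section 2 replaces the degree by an inequality of Smith type, in which
there are no signs to cancel. Section 3 turns it into explicit lower
bounds. Section 4 constructs Wronskians with few real preimages and
proves Theorem \ref{exact}. Theorems \ref{main} and \ref{chambers} are
proved in Section 5.

Several ideas are borrowed. The description of quasi-exponentials by
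Calogero--Moser matrices is due to Wilson \cite{Wilson}, and was applied
to reality questions in \cite{GHY}. Lemma \ref{springer} is a form of
Springer's construction; compare \cite{Grinberg}. Polytabloids fixed by a
group of permutations were used by Wildon \cite{Wildon} to study vertices
of Specht modules. The Wronskians of Section 4 generalize the example in
\cite{EG3}.

\section{A bound modulo two}

A {\em coloring} of an $n$-element set $\cR$ is a map
$\kappa:\cR\to\{1,\ldots,p\}$ which takes each value $m$ times.
Integer-valued functions on colorings form the permutation module $\cP$
of shape $\lambda$. It contains the Specht module $\cS$ as a primitive
sublattice of rank $d$ \cite[\S8]{James}. If an involution $\sigma$ acts
on a vector space $U$ over $\F_2$, we put
$$
\beta(U)=\dim\big(\ker(1+\sigma)/{\rm im}\,(1+\sigma)\big)
=\dim U-2\rank(1+\sigma).
$$
By the second expression, $\beta(U)\leq\beta(U')+\beta(U/U')$ for every
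invariant subspace $U'$. If $\sigma$ permutes a basis, then $\beta$ is
the number of fixed basis vectors.

\begin{proposition}\label{smith}
Let $w$ be a real regular value of $\phi$ whose set $\cR$ of roots has $n$
elements, and let $\sigma$ act on $\cR$ by complex conjugation. Then $w$
has at least $\beta(\cS/2\cS)$ real preimages.
\end{proposition}

We will realize the preimages as critical points, and $\cS$ as the
homology which these points generate.

Let $E$ be the space of complex polynomials in $x$ of degree less than
$n$, let $\omega\in E^*$ be the coefficient of $x^{n-1}$, and
$\partial=d/dx$. In this section $w$ and $u$ are monic of degree $n$, and
$X=X_w$ is multiplication by $x$ modulo $w$. For an operator $Y$ on $E$,
let $\delta(Y)$ be the determinant of
$\omega,\omega Y,\ldots,\omega Y^{n-1}$. It is non-zero iff $\omega$
kills no eigenvector of $Y$, and $\delta(X_w)=\pm1$. We have
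\begin{equation}\label{comm}
[\partial,X]=1-w'\otimes\omega,\qquad\mbox{and}\qquad
[X,Z]\in E\otimes\omega\ \Longrightarrow\ Z\in\C[X].
\end{equation}
Indeed, if $[X,Z]=v\otimes\omega$, then $\omega X^jv=\tr X^j[X,Z]=0$ for
all $j$, so $v=0$.

The group $G=\{g\in GL(E):\omega g=\omega\}$ has complex dimension
$D=n(n-1)$. The formula $Y=gX_ug^{-1}$ identifies it with the set of
operators with characteristic polynomial $u$ and $\delta\neq0$. Here
$\delta(Y)=\pm1/\det g$. For $-1\leq s\leq1$ define a function on $G$ by
$$
F_{w,u,s}=s\log|\delta(Y)|-\re\tr X_wY,\qquad F_{w,u}=F_{w,u,1}.
$$
Its derivative along $e^{t\xi}g$ is $\re\tr\xi([X,Y]-s)$. We give $G$ a
right-invariant metric, which is complete. Then $|\nabla F|$ is a norm of
the class of $[X,Y]-s$ modulo $E\otimes\omega$. By (\ref{comm}), the
critical points are those of the form $Y=h(X)-s\partial$ with $h\in E$.

\begin{lemma}\label{ps}
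Let $w$ and $u$ range over compact sets of squarefree polynomials. There
is $c_0>0$ such that $|\nabla F|\geq c_0(1+\|Y\|)$ outside a fixed compact
subset of $G$. If $u$ is allowed to have multiple roots, the operators $Y$
at critical points are still bounded.
\end{lemma}

{\em Proof.} Take a sequence along which the parameters converge and
$|\nabla F|/(1+\|Y\|)\to0$. If $\|Y\|\to\infty$, a limit point $Z$ of
$Y/\|Y\|$ is nilpotent and $[X,Z]\in E\otimes\omega$. By (\ref{comm}), $Z$
is diagonalizable, which is impossible as $Z\neq0$. So a subsequence
converges to an operator $Y$ with $[X,Y]=s-v\otimes\omega$.

It remains to show that $\delta(Y)\neq0$ when $u$ is squarefree, for then
the subsequence converges in $G$. Suppose $\omega e=0$ for an eigenvector
$e$ of $Y$, and let $e^*$ be the left eigenvector with $e^*e=1$. Then
$s=e^*[X,Y]e=0$. So $Y\in\C[X]$ and $e$ is an eigenvector of $X$, which
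contradicts $\delta(X)\neq0$.
\qed

Thus Morse theory applies to $F$ when $w$ and $u$ are squarefree. The
critical set is a compact subvariety of an affine variety, so it is
finite. Locally $F$ is the real part of a holomorphic function. So each
critical point contributes a free group in dimension $D$ only, of rank
one if the point is non-degenerate \cite{Milnor}. For $T$ below all
critical values, put
$$
H=H_D(G,\{F\leq T\};\Z),\qquad H_t=H_D(\{F\leq t\},\{F\leq T\};\Z).
$$
For regular values $t$, the $H_t$ are primitive sublattices of $H$.

The groups $H$ form a local system on the space of parameters, and so do
the $H_t$ as long as $t$ remains regular. To see this for a variation of
$(w,s)$, use the flow of $-\dot F\,\nabla F/|\nabla F|^2$, cut off near the
critical points. By Lemma \ref{ps} this field has length
$O(1+{\rm dist}(1,g))$, so its flow is complete. Variations of $u$ reduce
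to those of $w$ by the symmetry $F_{w,u,s}(g)=F_{u,w,-s}(g^{-1})$.

\begin{lemma}\label{springer}
The monodromies of $H$ in $w$ and in $u$ depend only on the induced
permutations of roots. Let $\cY\cong(S_m)^p$ be a Young subgroup of
permutations of the roots of $u$. The largest torsion-free quotient of
$H$ with trivial action of $\cY$ is $\cP\otimes\sgn$, as a module over
permutations of the roots of $w$. If $w$ is real and $u$ has only real
roots, complex conjugation acts on $H$ as $\eta\sigma$, where
$\eta=(-1)^{D/2}$.
\end{lemma}

{\em Proof.} We may take $s=0$. Let $z$ and $a$ be orderings of the roots
of $w$ and $u$, and write matrices in an eigenbasis of $X$ ordered by $z$.
Let $C(z,a)\subset G$ consist of the upper triangular $Y$ with diagonal
$a$. This is a closed complex submanifold of dimension $D/2$ on which $F$
is constant. Intersection with it defines $\gamma(z,a)\in H^*$, which is
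locally constant in $(z,a)$.

The critical points are the $n!$ diagonal operators. They are
non-degenerate, and $C(z,a)$ contains exactly one of them. The descending
disc of this point meets $C(z,a)$ once, transversally. Those of the other
critical points at the same or a lower level miss it. So for fixed $a$
the $\gamma(z,a)$ form a basis of $H^*$.

Let $\pi=(i,i+1)$. Allow the entry $Y_{i+1,i}$ to be non-zero, keeping the
diagonal entries $a_j$, $j\neq i,i+1$. We get a closed submanifold on which
$$Y_{i,i+1}Y_{i+1,i}=(Y_{ii}-a_i)(a_{i+1}-Y_{ii}).$$
On it, the divisor of $Y_{ii}-a_i$ is $C(z,a)+C(z\pi,a\pi)$. This divisor
bounds the chain $(z_i-z_{i+1})(Y_{ii}-a_i)\in(-\infty,0]$, on which $F$ is
bounded below. Hence $\gamma(z\pi,a\pi)=-\gamma(z,a)$.

It follows that the $\cY$-invariant part of $H^*$ is induced from the sign
character of a Young subgroup, so it is the self-dual module
$\cP\otimes\sgn$. Finally, conjugation preserves the orientation of $G$,
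and takes the oriented manifold $C(z,a)$ to $\eta\,C(\bar z,\bar a)$.
\qed

Now we deform the Wronski map. Put $a_i=i\epsilon$ for $1\leq i\leq p$,
$B(y)=\prod(y-a_i)$ and $u_\epsilon=B^m$. For
$$f(x,y)=x^m+\sum_{i<m,\ j<p}f_{ij}x^iy^j,$$
let $V(f,\epsilon)$ be spanned by the $p$ divided differences of
$y\mapsto e^{xy}f(x,y)$ with nodes $a_1,\ldots,a_j$, $1\leq j\leq p$. Their
Wronskian is $e^{x\sum a_i}w(x)$, where $w=W_\epsilon(f)$ is monic of
degree $n$ and holomorphic in $(f,\epsilon)$.

For $\epsilon=0$ these functions are polynomials of degrees $m,\ldots,M$.
Their coefficients of $x^m,\ldots,x^M$ are fixed, and the others depend on
the $f_{ij}$ in an invertible triangular way. So $W_0$ is the restriction
of $\phi$ to the big cell.

For $\epsilon\neq0$ the space is spanned by the $e^{a_ix}f_i(x)$, where
$f_i=f(\cdot,a_i)$ are arbitrary monic polynomials of degree $m$. Give the
coefficient of $x^{m-j}$ weight $j$. Then $W_\epsilon$ has the same
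leading part as $(f_i)\mapsto\prod f_i$, so it is finite, of degree
$n!/m!^p$.

Let $P=w\partial^p+\cdots$ be the differential operator with kernel
$V(f,\epsilon)$. Its coefficients are polynomials, and $P/w$ tends to
$B(\partial)$ at infinity. So its symbol is
\begin{equation}\label{symbol}
P(x,y)=w(x)B(y)+R(y),\qquad R\in E[y],\quad\deg_yR<p.
\end{equation}
We call $f$ {\em good} if the coefficients of $P$ have no common zero.
This means that no non-zero element of $V(f,\epsilon)$ has a zero of order
greater than $p$. It is an open condition, and it holds if $w$ is
squarefree.

\begin{lemma}\label{dict}
Let $\epsilon\neq0$ and let $f$ be good. There is a unique $h\in E$ with
\begin{equation}\label{app}
(\partial-h)\circ P\equiv0\pmod w,
\end{equation}
and $Y=h(X)-\partial$ is a critical point of $F_{w,u_\epsilon}$. It is
non-degenerate if $f$ is a regular point of $W_\epsilon$. For squarefree
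$w$, this is a bijection from $W_\epsilon^{-1}(w)$ to the critical set.
\end{lemma}

{\em Proof.} Since $f$ is good, $\ker P$ is locally annihilated by a monic
operator $Q$ of order $p+1$ with holomorphic coefficients. The operator
$\partial\circ P-wQ$ has order at most $p$ and kills $\ker P$, so it is a
multiple of $P$. The factor is holomorphic because the coefficients of $P$
have no common zero. This proves (\ref{app}) near each root of $w$, hence
globally. Uniqueness holds for the same reason, and so $h$ is holomorphic
in $(f,\epsilon)$.

In terms of symbols, (\ref{app}) reads
\begin{equation}\label{res}
(y-Y)R(y)=-B(y)w'.
\end{equation}
Thus $Y$ determines $P$, and $B(Y)w'=0$. From
$[X,Y]=1-w'\otimes\omega$ we get $\omega Y^jw'=\tr Y^j$, so
$\tr(y-Y)^{-1}=-\omega R(y)/B(y)$. The top coefficient in the equation
$P(e^{a_ix}f_i)=0$ gives
\begin{equation}\label{deg}
B'(a_i)\deg f_i+\omega R(a_i)=0.
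\end{equation}
Hence the characteristic polynomial of $Y$ is $u_\epsilon$.

To see that $\delta(Y)\neq0$, let $\pi_i$ be the spectral projections of
$Y$. Then $v_i=\pi_iw'$ is an eigenvector, and $\omega v_i=\tr\pi_i=m$.
Let $E_j$ be spanned by all $X^tv_i$ with $t\leq j$. The commutation
relation gives
$$(Y-a_i)X^jv_i\equiv X^{j-1}(mw'-jv_i)\pmod{E_{j-2}}.$$
So the $E_j$ are $Y$-invariant, and $X^jv_i$ is an eigenvector or zero
modulo $E_{j-1}$. Applying $\pi_i$, we see that $Y-a_i$ maps $\pi_iE_j$ to
$\pi_iE_{j-1}$, and takes $\pi_iX^jv_i$ to $(m-j)\pi_iX^{j-1}v_i$ modulo
$\pi_iE_{j-2}$. Therefore
$(Y-a_i)^{m-1}\pi_iX^{m-1}v_i=(m-1)!\,v_i$. So $Y$ has one Jordan block for
each $a_i$, and $\omega$ kills no eigenvector.

In the coordinates $Z=g^{-1}X_wg$ on the space of pairs $(w,g)$, the
critical point equations become $[Z,X_{u_\epsilon}]-1\in E\otimes\omega$.
They are affine in $Z$, and have rank $D$ by (\ref{comm}). So they cut out
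an $n$-dimensional manifold transversally. A critical point is
non-degenerate iff the projection of this manifold to the space of $w$
is a submersion there. If $f$ is a regular point, a local inverse of
$W_\epsilon$ gives a section of this projection, as required.

Conversely, let $Y$ be a critical point. Then
$\omega Y^jB(Y)w'=\tr Y^jB(Y)=0$ for all $j$, so $B(Y)w'=0$. Define $R$ by
(\ref{res}) and $P$ by (\ref{symbol}). The operator
$w^{-1}(\partial-h)\circ P$ is monic with polynomial coefficients, so
$\ker P$ consists of entire functions. Halphen's theorem (see \cite{GUW})
says that a monic equation with rational coefficients bounded at infinity,
all of whose solutions are meromorphic, has a basis of solutions of the
form $e^{ax}$ times a rational function. In our case the rational
functions are polynomials, and $B(a)=0$. By (\ref{deg}), each of them has
degree exactly $m$. So there is at most one, hence exactly one, for each
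$a_i$. The coefficient of $y^{p-1}$ in $R$ is $-w'$, so their Wronskian is
proportional to $e^{x\sum a_i}w$.
\qed

Let $\Gamma$ be a compact set of squarefree regular values of $W_0$. For
$w\in\Gamma$ and small $\epsilon>0$, each of the $d$ points of
$W_0^{-1}(w)$ continues to a regular point in $W_\epsilon^{-1}(w)$. We call
the resulting critical points {\em principal}. For real $w$, real principal
points correspond to real preimages of $w$.

\begin{lemma}\label{gap}
For every small $\epsilon>0$ there is $t_1$ such that, for all
$w\in\Gamma$, we have $F_{w,u_\epsilon}<t_1$ at the principal critical
points and $F_{w,u_\epsilon}>t_1$ at the others.
\end{lemma}

{\em Proof.} The critical operators are bounded by Lemma \ref{ps}. Let $Y$
be a limit of them as $\epsilon\to0$. Then $Y^pw'=0$. As in the last
paragraph of the preceding proof, the kernel of the limit operator
$P=w\partial^p-w'\partial^{p-1}+P_2\partial^{p-2}+\cdots$ consists of
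polynomials. Their degrees $d_1>\cdots>d_p$ have sum $n+\binom p2$.

We have $\deg P_2\leq n-2$; let $b$ be the coefficient of $x^{n-2}$.
Equation (\ref{app}) gives $hw'\equiv w''-P_2\pmod w$, so
$\tr Xh(X)=n(n-1)-b$ by the residue theorem. Since
$\tr X\partial=\binom n2$, the quantity
$$\theta(Y)=\tbinom n2-\re\tr XY$$
equals $b$. The indicial equation at infinity shows that $b$ is an integer
of the form ${\rm const}-\frac12\sum d_i^2$. It takes its largest value
$b_0$ exactly when the degrees are $M,\ldots,m$.

Suppose $b=b_0$. Then $P$ is injective on polynomials of degree less than
$m$. By Cramer's rule, for $(\tilde P,y)$ near $(P,0)$, a monic solution of
degree $m$ of $\tilde P(x,\partial+y)f=0$ is given, when it exists, by one
holomorphic function of $(\tilde P,y)$. So the interpolating polynomials
$f(x,y)$ converge along our sequence, and its terms are eventually
principal.

Thus there is $\epsilon_0$ such that, for $\epsilon\leq\epsilon_0$, we have
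$\theta>b_0-1/3$ at principal points and $\theta<b_0-2/3$ at the others.
The maps $W_\epsilon$, $\epsilon\neq0$, form a finite branched covering. So
each critical point continues to $\epsilon_0$ along a piecewise analytic
path with $w$ fixed. Differentiating $F$ with $Y/\epsilon$ held fixed, we
find $dF/d\log\epsilon=\theta$ on this path. Hence
$F<(b_0-\frac13)\log\epsilon+C$ at principal points and
$F>(b_0-\frac23)\log\epsilon-C$ at the others, with $C$ independent of
$w\in\Gamma$ and $\epsilon$.
\qed

{\em Conclusion of the proof of Proposition \ref{smith}.}
Let $w_0$ have one double and $n-2$ simple roots, all real. By Theorem B
it has $f^{\lambda/(2)}+f^{\lambda/(1,1)}=d$ distinct real preimages, so it
is a regular value. The $f^{\lambda/(1,1)}$ preimages of type $(1,1)$ at
the double root are good. Choose real squarefree $w_+$ and $w_-$ very
close to $w_0$, with $n$ and $n-2$ real roots. Choose $\Gamma$ path
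connected, with interior points, containing $w_+$, $w_-$ and the given
polynomial, and such that loops in $\Gamma$ induce all permutations of the
roots. Fix a small $\epsilon$, and take $t_0<t_1$ below all critical values
of $F_{w,u_\epsilon}$, $w\in\Gamma$.

For $u$ near $u_\epsilon$, the critical points of $F_{w,u}$ with
$F\geq t_0$ stay in a compact subset of $G$, since $Y$ is bounded and
$|\delta|$ is bounded below. So they are close to critical points of
$F_{w,u_\epsilon}$, and $t_0,t_1$ are regular values. We obtain local
systems $H_{t_0}\subset H_{t_1}\subset H$, for $w\in\Gamma$ and squarefree
$u$ in a small ball about $u_\epsilon$.

First we identify $H/H_{t_0}$. Take $w\in\Gamma$ which is a regular value
of $W_\epsilon$. Then $F_{w,u_\epsilon}$ has $n!/m!^p$ critical points, all
non-degenerate. Filter $H/H_{t_0}$ by regular values separating their
distinct levels. The successive quotients have bases of small descending
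discs at these points, and the same discs serve for all $u$ near
$u_\epsilon$. So small loops in $u$ act unipotently on $H/H_{t_0}$. They
act through the finite group $\cY$, and realize all of it. Hence $\cY$
acts trivially. Comparing ranks in Lemma \ref{springer}, we get
$H/H_{t_0}=\cP\otimes\sgn$, at this $w$ and so throughout $\Gamma$.

Next, $\Lambda=H_{t_1}/H_{t_0}$ is a primitive $S_n$-submodule of rank $d$.
Take $u$ with simple real roots and $w$ real. Filter $\Lambda$ by the
levels of the $d$ critical points which continue the principal ones.
Conjugation acts on the successive quotients by signed permutations of
these points. The sign at a real point is the sign of the Hessian
determinant of $F$ restricted to the real points of $G$.

At $w_+$ all these signs equal $\eta$, by Lemma \ref{springer}. By Lemma
\ref{dict}, the good preimages of $w_0$ give real non-degenerate critical
points along the whole segment from $w_+$ to $w_-$. So their signs at $w_-$
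are also $\eta$. At $w_-$ the permutation $\sigma$ is a transposition.
Therefore a transposition has eigenvalue $-1$ on
$\Lambda\otimes\sgn\subset\cP$ with multiplicity at least
$f^{\lambda/(1,1)}$. Thus its trace there is at most its trace on $\cS$.

The rational constituents of $\cP$ are $\cS$, which occurs once, and
modules of shapes $\mu$ strictly dominating $\lambda$. The normalized trace
of a transposition is $\binom n2^{-1}\sum_{(i,j)\in\mu}(j-i)$, and this
strictly increases in the dominance order. Hence $\Lambda\otimes\sgn$ and
$\cS$ span the same rational space. Both are primitive, so they coincide.

For the given polynomial, we have now filtered $\cS/2\cS$ so that $\sigma$
acts on the successive quotients by permuting the preimages, as
conjugation does. Subadditivity of $\beta$ completes the proof.
\qed

\section{Estimate from below}

For an admissible pair $(k,l)$ put $b=(p-k)/2$ and $e=(m-l)/2$. Let
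$\cM(k,l)$ be the set of partitions
$$
\mu=(m-\nu_b,\ldots,m-\nu_1,\underbrace{e,\ldots,e}_{k},\nu_1,\ldots,\nu_b),
\qquad e\geq\nu_1\geq\cdots\geq\nu_b\geq0.
$$
If $kl>0$, these are exactly the $\mu\subset\mu^\vee$ for which
$\mu^\vee/\mu$ is a rectangle with $k$ rows and $l$ columns. The $l$ middle
columns of $\mu$ have length $b$. For every other $j$, the lengths of
columns $j$ and $m+1-j$ add up to $p$. The product of the Schur functions
of the rectangles $((e+l)^b)$ and $(e^{b+k})$ is
$\sum_{\mu\in\cM(k,l)}s_\mu$ \cite{Okada}. Taking dimensions, we get
\begin{equation}\label{okada}
\sum_{\mu\in\cM(k,l)}f^\mu=A_m(k,l).
\end{equation}

\begin{proposition}\label{lower}
{\rm (a)} Inequality $(\ref{sum})$ holds, and $N_0\geq A_m(k,l)$ for every
admissible pair with $kl=0$.

{\rm (b)} If $(k,l)$ is admissible for $m-3$, $k\geq1$ and
$k(l+1)\leq r\leq k(l+3)$, then $N_r(m,p)\geq A_{m-3}(k,l)\,d(l,k)$.
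\end{proposition}

{\em Proof.} Let $\Pi$ be a division of $\cR$ into $m$ sets of size $p$.
Put $e_\Pi(\kappa)=1$ if $\kappa$ is injective on each of these sets, and
$e_\Pi(\kappa)=0$ otherwise. These functions are the polytabloids modulo
$2$, and they span $\cS/2\cS$. They are unchanged by permutations of the
colors. So if $\kappa\sigma=\tau\kappa$ for a permutation $\tau$ of the
colors, evaluation at $\kappa$ vanishes on the image of $1+\sigma$. By
Proposition \ref{smith}, $N_r$ is at least the rank of any matrix of values
of $\sigma$-invariant elements at such colorings. We use the involution
$\tau_k$ which fixes the $k$ middle colors and sends every other color $i$
to $p+1-i$.

(a) Let $kl=r$ and $\mu\in\cM(k,l)$. Fill a tableau $T$ of shape $\mu$ with
the roots in the upper half-plane. Fill a tableau $U$, with $k$ rows and
placed in the $l$ middle columns, with the real roots. Denote their columns
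by $T_j$ and $U_j$. The sets
$$
T_j\cup\sigma T_j\cup U_j\quad\mbox{for middle $j$},\qquad
T_j\cup\sigma T_{m+1-j}\quad\mbox{for other $j$}
$$
form a $\sigma$-invariant division $\Pi$. The functions $e_\Pi$ index the
rows of our matrix. Its columns are indexed by the colorings with
$\kappa\sigma=\tau_k\kappa$ which use color $i$ exactly $\nu_i$ times in
the upper half-plane, for some $\nu\in\cM(k,l)$. They use each middle color
$l$ times on the real roots.

If $e_\Pi(\kappa)\neq0$, then $\kappa$ is injective on the columns of $T$,
so $\mu$ dominates $\nu$. Suppose that $\nu=\mu$ and that $\kappa$ is
injective on these columns. Then each $T_j$ receives the colors
$1,\ldots,|T_j|$, and $e_\Pi(\kappa)=1$ iff $\kappa$ is injective on the
columns of $U$. So the matrix is block triangular. Its block $\mu$ is the
tensor product of the matrices of polytabloids of shapes $\mu$ and $(l^k)$,
and has rank $f^\mu d(l,k)$. For $r>0$ the sets $\cM(k,l)$ with $kl=r$ are
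disjoint, and the same triangularity applies to all of them together.
Now use (\ref{okada}).

(b) Split $\cR$ into $\sigma$-invariant sets $\cR'$ and $\cR''$, where
$\cR'$ has $(m-3)p$ elements, $kl$ of them real. The constant function $1$
on colorings of $\cR''$ lies in the Specht module of shape $(3^p)$ over
$\F_2$. This is a case of \cite[Theorem 24.4]{James}, and amounts to the
fact that $\binom43$, $\binom53$, $\binom63$ are even. So its products with
the functions constructed in (a) for $\cR'$ are $\sigma$-invariant elements
of $\cS/2\cS$.

The number of real points of $\cR''$ lies between $k$ and $3k$ and has the
parity of $k$. So $\cR''$ has a coloring with $\kappa\sigma=\tau_k\kappa$:
each middle color is given to three real points, or to one real point and
a conjugate pair. Extending all colorings of $\cR'$ by this one reproduces
the matrix of part (a) for $m-3$.
\qed

\section{Estimate from above}

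\begin{proposition}\label{upper}
We have $N_r\leq\sum f^\mu f^{\mu^\vee/\mu}$. The sum is over partitions
$\mu\subset\mu^\vee$ of $c=(n-r)/2$ such that every cell $(i,j)$ of
$\mu^\vee/\mu$ satisfies
\begin{equation}\label{band}
\Big|j-i-\frac{m-p}2\Big|\leq\frac{r-1}2.
\end{equation}
\end{proposition}

{\em Proof.} After a M\"obius transformation, the real line becomes the unit
circle and conjugation becomes $f(z)\mapsto z^M\overline{f(1/\bar z)}$.
Take generic points $z_1,\ldots,z_r$ on the circle, close to the $r$-th
roots of unity. Let the other roots of the Wronskian be $tj$ and $1/(tj)$,
$1\leq j\leq c$, where $t>0$ is small.

As $t\to0$, a branch $V_t$ of preimages has a limit $V$. It also has limits
$V'$ and $V''$ after the substitutions $z\mapsto tz$ and $z\mapsto z/t$.
By \cite[Theorems 1.1, 1.2]{Speyer}, the preimages extend to a finite flat
family whose fiber at $t=0$ consists of the following triples. For some
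partitions $\mu,\nu$ of $c$:
\begin{itemize}
\item $V$ has types $\mu$ at $0$, $\nu$ at $\infty$, and $(1)$ at each $z_j$;
\item $V'$ has types $\mu^\vee$ at $\infty$ and $(1)$ at $1,\ldots,c$;
\item $V''$ has types $\nu^\vee$ at $0$ and $(1)$ at $1,1/2,\ldots,1/c$.
\end{itemize}
(A sphere with fewer than three special points is contracted, and involves
no choice.) By Theorem B the number of possible $V$ is $f^{\nu^\vee/\mu}$
for distinct positive $z_j$. So this holds for a Zariski open set of
$(z_j)$, and hence for generic points on the circle. Thus there are
$\sum f^\mu f^{\nu^\vee/\mu}f^\nu=d$ triples. They correspond bijectively to
the preimages, and our Wronskian is a regular value.

If $V_t$ is real, then $V$ is real, $\nu=\mu$, and $V''$ is conjugate to
$V'$. It remains to prove (\ref{band}) when $V$ is real and $r>0$.

Put $\alpha_i=\mu_i+p-i$. The monic operator in $z\,d/dz$ with kernel
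$z^{-M/2}V$ has symbol
$$
Q_0(y)+\sum_{j=1}^r\frac z{z-z_j}R_j(y).
$$
Here $Q_0$ has the roots $\alpha_i-M/2$, and $Q_\infty=Q_0+\sum R_j$ has
the roots $\mu^\vee_i+p-i-M/2$. Multiply this operator by the local
coordinate $x=\log(z/z_j)$ and apply the local argument which proved
(\ref{app}). Since $z/(z-z_j)=1/x+1/2+O(x)$, we get unique numbers $h_j$
with
\begin{equation}\label{trig}
(y-h_j)R_j(y)+\sum_kK_{jk}R_k(y)=-Q_0(y),
\end{equation}
where $K_{jj}=1/2$ and $K_{jk}=z_j/(z_j-z_k)$ for $k\neq j$. Locally on the
circle, $z^{-M/2}V$ is spanned by real functions of the real variable
$x/\sqrt{-1}$. By uniqueness, the $h_j$ are purely imaginary.

The matrix $K$ is Hermitian. For roots of unity, its eigenvectors are
$(z_j^s)_j$, $1\leq s\leq r$, with eigenvalues $s-r/2$. So for our points
all its eigenvalues are less than $(r+1)/2$.

Let $i$ be the lowest non-empty row of $\mu^\vee/\mu$, and
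$y=\alpha_i-M/2$. Then $Q_0(y)=0$ and $Q_\infty(y)\neq0$, so the vector
$v=(R_j(y))$ is non-zero. Multiply (\ref{trig}) by $\bar v_j$, sum, and
take real parts. This gives $y\|v\|^2=-v^*Kv$, so $y>-(r+1)/2$. As $2y$ is
an integer, $y\geq-r/2$. The least value of $j-i-(m-p)/2$ on
$\mu^\vee/\mu$ is $y+1/2$. This proves one half of (\ref{band}), and the
other follows from the central symmetry of $\mu^\vee/\mu$.
\qed

{\em Proof of Theorem \ref{exact}.} The inequality is Proposition
\ref{lower}(a). Condition (\ref{band}) confines $\mu^\vee/\mu$ to at most
$r$ consecutive diagonals. A skew shape with two cells on one diagonal
contains a $2\times2$ square. So for $r\leq3$ each of $r$ consecutive
diagonals has one cell, and the shape is connected. Being centrally
symmetric, it is a row or a column. For $r=4$ and even $m,p$ only three
diagonals are available, so the shape is a square. In all these cases
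Proposition \ref{upper} and (\ref{okada}) give the reverse inequality.
\qed

\section{Computation of asymptotics}

All constants in this section are absolute, and $p\geq3$.

\begin{lemma}\label{stirling}
For $a\geq0$ and $b\geq1$,
\begin{equation}\label{dest}
0\leq ab\log b-\log d(a,b)\leq Cb^2\log(2+a/b).
\end{equation}
For $m\geq p/2$ and admissible $(k,l)$,
\begin{equation}\label{Aest}
\log A_m(k,l)=\frac12\log d(m,p)-\frac{kl}2\log p-\frac{k^2-1}4\log\frac mp
+O(\Delta),
\end{equation}
where $\Delta=k^2+l^2p/m+\log p$.
\end{lemma}

{\em Proof.} Put $\rho(z)=\frac12z^2\log z-\frac34z^2$ and
$$\psi(a,b)=\int_0^a\!\!\int_0^b\log(s+t)\,dt\,ds=\rho(a+b)-\rho(a)-\rho(b).$$
The midpoint rule applied to (\ref{hook}) gives
$$\log d(a,b)=\log(ab)!-\psi(a,b)+O(\log(2+b)).$$
Replacing $\log(s+t)$ by $\log(s+b)$ proves the right inequality in
(\ref{dest}). The left one holds because a standard tableau is determined
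by the rows in which its entries lie.

Put $c=(n-kl)/2$ and
$$
g(z,t)=\rho(z+t)+\rho(z-t)-2\rho(z)
=t^2\log z-\sum_{j\geq1}\frac{t^{2j+2}z^{-2j}}{j(2j+1)(2j+2)}.
$$
We have $4\psi(a/2,b/2)=\psi(a,b)-ab\log2$. So, up to $O(\log p)$, the
number $\log A_m(k,l)$ equals
$$
\log(2^cc!)-\tfrac12\psi(m,p)-\tfrac14\big[g(m+p,l-k)-g(m,l)-g(p,k)\big].
$$
For $|t|\leq z$ the series is $O(t^4/z^2)$, and its derivatives in $t$ and
$z$ are $O(|t|^3/z^2)$ and $O(t^4/z^3)$. So the bracket is
$k^2\log(m/p)-2kl\log m+O(\Delta)$. By Stirling's formula,
$$
\log(2^cc!)=\tfrac12\log n!+\tfrac14\log n-\tfrac{kl}2\log n+O(1+k^2l^2/n).
$$
Since $k^2l^2/n\leq l^2p/m$, we obtain (\ref{Aest}).
\qed

{\em Proof of the lower bounds in Theorems \ref{main} and \ref{chambers}.}
We exclude the case of even $m,p$ with $r=2$. Let $k_0,l_0\in\{0,1\}$ be the
residues of $p$ and $m$ modulo $2$. For $r=0$ both bounds follow from
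$N_0\geq A_m(k_0,l_0)$ and Lemma \ref{stirling}. Let $r>0$.

Call $k$ {\em allowed} if $1\leq k\leq p$, $k\equiv p\pmod2$ and
$(2-l_0)k\leq r\leq km$. Then Proposition \ref{lower}(b) applies with some
$l$. The least positive $k\equiv p\pmod2$ with $km\geq r$ is allowed. For
$k\leq2$ this follows from parity and our exclusion, and for $k\geq3$ from
$r\geq(k-2)m+2$. So $N_r\geq1$, and we may assume that $m$ is large.

By (\ref{hook}), $d(m,p)\leq p^{3p}d(m-3,p)$. Also $0\leq r-kl\leq3k$. So
for every allowed $k$, Lemma \ref{stirling} gives
\begin{equation}\label{key}
\begin{split}
\log\frac{N_r}{\sqrt d}\geq{}&\frac r2\log\frac{k^2}p-\frac{k^2-1}4\log\frac mp\\
&-C\Big(k^2\log\Big(2+\frac r{k^2}\Big)+\frac{r^2p}{k^2m}+p\log p\Big).
\end{split}
\end{equation}
If $r\geq2p$, then $k=p$ is allowed and $A_{m-3}(p,l)=d((m-3-l)/2,p)$. In
this case (\ref{dest}) gives
\begin{equation}\label{crude}
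\log N_r\geq\frac{n+r}2\log p-Cp^2L.
\end{equation}
We claim that
\begin{equation}\label{claim}
\log(N_r/\sqrt d)\geq-\gamma_p\log(m/p)-O(p\log(pL)).
\end{equation}
Let $C_0$ be a large constant. Note that $pL\leq m$.

{\em Case 1: $r\leq C_0pL$.} If $r<2(q+2)$, use (\ref{key}) with the allowed
$k\in\{1,2\}$; here $k\leq q$. Otherwise $q$ and $q+2$ are both allowed,
since $C_0pL\leq qm$ for large $m$. For both of them $k^2\asymp p$, so the
last term in (\ref{key}) is $O(p\log(pL))$. Average the two inequalities
with weights for which the mean of $\log(k^2/p)$ is zero. The mean of
$(k^2-1)/4$ is then $\gamma_p$, and (\ref{claim}) follows.

{\em Case 2: $C_0pL<r\leq p^2L$.} Take the least $k\geq\sqrt{r/L}$ with the
parity of $p$. It is allowed, because $r/k\leq\sqrt{rL}\leq pL\leq m$. We
have $k^2\geq C_0p$ and $k^2\asymp r/L$. So the right side of (\ref{key}) is
at least $\frac r2\log C_0-C'r-Cp\log p$, with $C'$ independent of $C_0$.
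For large $C_0$ this implies (\ref{claim}).

{\em Case 3: $r>\max(C_0p,p^2)L$.} For large $C_0$ we have
$\frac r2\log p\geq Cp^2L$. So (\ref{crude}) gives
$N_r\geq p^{n/2}\geq\sqrt d$.

This proves (\ref{claim}), and with it the lower bound in Theorem
\ref{main}. The lower bound in Theorem \ref{chambers} is (\ref{crude}) for
$r\geq2p$. For $r<2p$ it follows from (\ref{claim}) and (\ref{dest}).
\qed

{\em Conclusion of the proofs of Theorems \ref{main} and \ref{chambers}.}
The sum in Proposition \ref{upper} counts certain standard tableaux with
$(n+r)/2$ cells and at most $p$ rows. So it is at most $p^{(n+r)/2}$. The
last assertion of Theorem \ref{chambers} follows from (\ref{dest}), since
$p^2L=o(n\log p)$ uniformly as $m\to\infty$.

It remains to prove the upper bound in (\ref{law}). Let $C_1$ be a large
constant. If $m<p^{C_1}$, take $r=k_0l_0$. Proposition \ref{upper} gives
$N_r\leq A_m(k_0,l_0)\leq m^{O(1)}\sqrt d$. This suffices, because
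$\gamma_p\log m=O(p\log p)$.

Let $m\geq p^{C_1}$. Choose $r\equiv n\pmod2$ with $|r-2t_p\log m|\leq1$.
Then $p\leq r\leq n/2$ and $rp/m+r^2/n=O(1)$. Consider a term $\mu$ in
Proposition \ref{upper}. Let $k\equiv p\pmod2$ be least such that
$\mu^\vee/\mu$ lies in the $k$ middle rows. Then
$f^{\mu^\vee/\mu}\leq k^r$. By (\ref{band}), $|\alpha_j-M/2|\leq r/2$ in
these rows. Replacing their lengths by $(m-l_0)/2$, we obtain a partition
$\mu^0\in\cM(k,l_0)$ of $c+t$, where $t=(r-kl_0)/2\geq0$. Each $\mu^0$
comes from at most $(r+1)^k$ partitions $\mu$. Put
$\alpha^0_i=\mu^0_i+p-i$. We compare $f^\mu$ with $f^{\mu^0}$ by the formula
$$
f^\mu=c!\,\prod_{i<j}(\alpha_i-\alpha_j)\Big/\prod_i\alpha_i!\,.
$$

Outside the middle rows, the $\alpha_i=\alpha_i^0$ come in pairs $M/2\pm x$.
Such a pair and a middle entry $M/2+y$ contribute the factor $x^2-y^2$. The
middle entries $\alpha_j^0$ are $k$ integers closest to $M/2$, so the
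product of these factors is no greater for $\mu$ than for $\mu^0$. The
differences of middle entries contribute at most $r^{k(k-1)/2}$.

Next, $\alpha^0_j!/\alpha_j!\leq(\alpha_j^0+1)^{\alpha_j^0-\alpha_j}$. In
the middle rows the exponents are non-decreasing and have sum $t$, while the
bases decrease and have mean at most $M/2+1$. By Chebyshev's sum inequality
and concavity of the logarithm, the product is at most $(M/2+1)^t$.
Finally, $c!/(c+t)!\leq c^{-t}$. Hence
$$
f^\mu/f^{\mu^0}\leq r^{k(k-1)/2}\Big(\frac{m+p+1}{n-r}\Big)^t
\leq Cr^{k(k-1)/2}p^{-t}.
$$

By (\ref{okada}), the terms with a given $k$ contribute at most
$C(r+1)^{k^2}k^rp^{-t}A_m(k,l_0)$. By (\ref{Aest}) and the choice of $r$,
the logarithm of this quantity is
$$
\tfrac12\log d-\Phi(k)\log m+O(k^2\log r),\qquad
\Phi(k)=\frac{k^2-1}4-t_p\log\frac{k^2}p.
$$
The function $\Phi$ is convex and $\Phi(q)=\Phi(q+2)=\gamma_p$. So
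$\Phi(k)\geq\gamma_p$ for all $k\equiv p\pmod2$. Moreover, there is $C_2$
such that $\Phi(k)\geq\gamma_p+k^2/8$ when $k^2\geq C_2p$. For these $k$
the error term is at most $(k^2/8)\log m$, if $C_1$ is large enough. For
the other $k$ it is $O(p\log r)=O(p\log(p\log m))$. Summing over at most
$p$ values of $k$ completes the proof.
\qed

\section{Additional comments}

\noindent
1. We have not found the exact value of $N(m,p)$, and we do not know
whether the error term in (\ref{law}) can be improved. The correction
$\gamma_p\log m$ dominates this error when $\log m/\log p\to\infty$. In
that range the proof finds nearly minimal fibers over Wronskians with about
$2t_p\log m$ real roots. The lower bound uses only rectangular central
shapes and gives up three columns. The upper bound treats every space
satisfying (\ref{band}) as real. An exact answer would require closing both
gaps.
\vspace{.1in}

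\noindent
2. Every real polynomial is a limit of real regular values, and $\phi$ is
finite. So every real fiber contains at least $N(m,p)$ real points, if they
are counted with multiplicity.
\vspace{.1in}

\noindent
3. The degree in Theorem A survives a small change of the center of
projection which defines $\phi$. Our argument uses the differential
equation of a space of polynomials, and we make no claim about such
perturbed projections.

\end{document}
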